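\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\bdy}{\partial}
\newcommand{\carr}{\prec}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ind}{\operatorname{index}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{restateMain}{Theorem~\ref{Thm:Main}}
\newtheorem*{restateBetween}{Theorem~\ref{Thm:Between}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{On subsurface projections of splitting sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Masur, Mosher, and
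Schleimer that train track splitting sequences project to
unparameterized quasi-geodesics in the curve complex of every
subsurface.  It rests on a relation among three curves, {\em
betweenness}, which is inherited by subsurfaces.

The proof includes the case of the whole surface, due to Masur and
Minsky.  It needs neither recurrence nor transverse recurrence.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

Splitting a train track again and again traces out a path in the curve
complex.  Masur and Minsky~\cite{MM04} showed that this path is an
unparameterized quasi-geodesic.  Masur, Mosher, and
Schleimer~\cite[Theorem~5.5]{MMS} showed that the same is true of its
projection to any subsurface; this is used in the proof that the disk
complex is hyperbolic~\cite{MS}.  We give a new proof of their theorem.

\begin{restateMain}
Fix a surface $S$ with $\xi(S) \geq 1$.  There is a constant $Q$,
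depending only on $S$, so that the following holds.  Let
$\{\tau_i\}_{i=0}^N$ be a sliding and splitting sequence of train
tracks in $S$.  Let $X \subset S$ be an essential subsurface with
$\pi_X(\tau_N)$ nonempty.  Then $i \mapsto \pi_X(\tau_i)$ is a
$Q$--unparameterized quasi-geodesic in $\calC(X)$.
\end{restateMain}

Annuli are allowed, as is $X = S$.  In~\cite{MMS} the tracks are assumed
to be birecurrent; here they need not be.

The original proof puts $\bdy X$ in efficient position with respect to
the tracks and builds induced tracks in $X$.  It then proves a structure
theorem describing how these evolve, and finally applies~\cite{MM04}
inside $X$.  Aougab~\cite{Aougab} made the constants effective.  We use
none of these steps.  Instead we discard the tracks before looking at
the subsurface, and keep a single fact about three curves.

Suppose that $\alpha$ and $\beta$ are curves in minimal position.  Say
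that $\gamma$ is {\em $k$--between} them if it can be cut into at most
$k$ intervals, each missing $\alpha$ or missing $\beta$.  A vertex cycle
from the middle of a splitting sequence is boundedly between any earlier
one and any later one (Proposition~\ref{Prop:Staircase}).  The reason is
that it can be drawn as a staircase with boundedly many steps, where the
horizontal segments miss the later curve and each vertical segment meets
the earlier curve boundedly often.  Betweenness passes to subarcs of
$\gamma$, and hence to subsurfaces.  This leads to the following.

\begin{restateBetween}
For each $k$ there is a constant $E = E(k)$ so that the following holds.
If $\gamma$ is $k$--between $\alpha$ and $\beta$, and all three curves
cut the essential subsurface $X \subset S$, then
\[
d_X(\alpha, \gamma) + d_X(\gamma, \beta) \leq d_X(\alpha, \beta) + E.
\]
\end{restateBetween}

Theorem~\ref{Thm:Main} follows directly.  We quote only the elementary
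facts listed in Section~\ref{Sec:Back}; in particular we do not assume
that the curve complex is hyperbolic.  The structure theorem
of~\cite{MMS}, and its application to the marking graph, are separate
results which we neither use nor reprove.

Several of the ingredients have a history.  For $X = S$,
Hamenst\"adt~\cite[Corollary~2.6]{Ham} also argues by placing the middle
track near a geodesic; she uses intersection numbers and Bowditch's
description of quasi-geodesics.  Betweenness is a loose form of the {\em
bicorn curves} of Przytycki and Sisto~\cite{PS}, which descend from the
{\em unicorn arcs} of Hensel, Przytycki, and Webb~\cite{HPW}; see also
Webb~\cite{Webb}.  Our Lemma~\ref{Lem:Surgery} adapts their slim triangle
lemma~\cite[Lemma~2.6]{PS}.  Proposition~\ref{Prop:Near} is a version of
the standard bisection argument; compare~\cite[Proposition~3.1]{Bow},
\cite{HPW}, and~\cite[Proposition~3.4]{CJM}.  Lemma~\ref{Lem:Cuts} and
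the idea of its proof are in~\cite[Section~2]{MMS}.  What we add is the
staircase, and the use of betweenness to pass to subsurfaces, annuli
included.

\section{Background}
\label{Sec:Back}

\subsection{Coarse geometry}

For nonempty bounded sets $A, B$ in a metric space put $d(A,B) = \diam(A
\cup B)$.  A sequence $\{A_i\}_{i=0}^N$ of such sets is a {\em
$Q$--unparameterized quasi-geodesic} if there are indices $0 = \rho(0) <
\dots < \rho(n) = N$ with two properties.  First, each of $|s - t|$ and
$d(A_{\rho(s)}, A_{\rho(t)})$ is at most $Q$ times the other, plus $Q$.
Second, the union of the $A_i$ with $\rho(s) \leq i \leq \rho(s+1)$ has
diameter at most $Q$.

\subsection{Surfaces, arcs, and curves}

Surfaces are compact, connected, and orientable, and $\xi(S_{g,n}) = 3g -
3 + n$.  A {\em curve} is a simple closed curve that bounds no disk and
is not peripheral.  An {\em arc} is a properly embedded arc that cuts off
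no disk.  A {\em multicurve} is a finite disjoint union of simple closed
curves, none bounding a disk; components may be parallel or peripheral.
All of these are kept in general position: crossings are transverse and
there are no triple points.  Geometric intersection number is denoted by
$i(\cdot, \cdot)$.

A {\em bigon} between $a$ and $b$ is an embedded disk bounded by an
interval of $a$ and an interval of $b$.  The interior of an innermost
bigon misses $a \cup b$.  If there are no bigons we call $a$ and $b$ {\em
tight}.  We use the bigon criterion~\cite[Section~1.2]{FM} in the
following form: if $a$ and $b$ are tight then their preimages in any
cover are tight, and if also one of them is closed then $|a \cap b| =
i(a,b)$.

\subsection{Train tracks}
\label{Sec:Tracks}

Our references are~\cite{PH} and~\cite[Section~4.1]{MM99}.  Train tracks
are trivalent, and every complementary region $T$ has negative index,
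where
\[
\ind(T) = \chi(T) - \tfrac{1}{2} \#\{\text{cusps of $T$}\}.
\]
The {\em tie neighborhood} $N(\tau)$ is a union of rectangles, one for
each branch, foliated by vertical {\em ties}.  A multicurve or track is
{\em carried} by $\tau$ if, after an isotopy, it lies in the interior of
$N(\tau)$ transverse to the ties.  We denote this relation by $\carr$; it
is transitive.  When $\sigma \carr \tau$ we choose $N(\sigma) \subset
N(\tau)$ so that ties of $\sigma$ lie in ties of $\tau$.  A {\em sliding
and splitting sequence} is a sequence of tracks, each a slide or a split
of the one before.  Thus $\tau_j \carr \tau_i$ whenever $i \leq j$.

A carried multicurve is determined, up to isotopy, by its {\em weights}:
the numbers of times it crosses the rectangles.  The non-negative
solutions of the switch conditions form a rational polyhedral cone.  Each
extreme ray is spanned by the weights of a carried curve, called a {\em
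vertex cycle}.  Let $V(\tau)$ be the set of these.

Up to homeomorphism $S$ contains only finitely many tracks, and each has
finitely many slides and splits.  So there is a constant $m = m(S)$ such
that
\begin{itemize}
\item
the weights of any vertex cycle sum to at most $m$, and
\item
if $\sigma$ is a slide or split of $\tau$ then any two curves of $V(\tau)
\cup V(\sigma)$ have intersection number at most $m$.
\end{itemize}

\subsection{Curve complexes and subsurface projection}
\label{Sec:Projection}

The facts here are from~\cite[Lemma~2.1]{MM99}
and~\cite[Section~2]{MM00}.  A connected subsurface $X \subset S$ is {\em
essential} if $\bdy X$ is a multicurve or empty, and $X$ is neither a
pair of pants nor a peripheral annulus.

Suppose that $\xi(X) \geq 1$.  The vertices of $\calC(X)$ are the isotopy
classes of curves in $X$.  Edges join disjoint curves or, when $\xi(X) =
1$, distinct curves meeting as little as possible (once or twice).  The
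graph metric satisfies $d_X(c,c') \leq 2i(c,c') + 1$.  If $a$ is a curve
put $\bar a = a$.  If $a$ is an arc, let $\bar a$ be a curve in the
boundary of a regular neighborhood of $a \cup \bdy X$; such a curve
exists.  Then $i(a, \bar a) = 0$ and, for any curve $c$, we have $i(c,
\bar a) \leq 2 i(c,a)$.  Thus
\begin{equation}
\label{Eqn:Dist}
d_X(c, \bar a) \leq 4 i(c,a) + 1.
\end{equation}
For a curve $\alpha \subset S$, tight with $\bdy X$, the projection
$\pi_X(\alpha)$ is the set of all $\bar a$, where $a$ is an arc or a
non-peripheral curve of $\alpha \cap X$.  (In~\cite{MMS} one keeps $a$
itself and measures in the arc and curve complex.  That complex is
quasi-isometric to $\calC(X)$, and $a$ is equal or adjacent to $\bar a$,
so only the value of $Q$ is affected.)

Suppose that $X$ is an annulus.  Let $S^X$ be the corresponding cover of
$S$, compactified to a closed annulus.  The vertices of $\calC(X)$ are
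the arcs joining the two boundary circles of $S^X$, up to isotopy fixing
endpoints.  Distinct vertices have $d_X(a,b) = 1 + i(a,b)$, where only
interior crossings are counted.  The set $\pi_X(\alpha)$ consists of the
lifts of $\alpha$ that are such arcs.

In either case $\alpha$ {\em cuts} $X$ if $\pi_X(\alpha)$ is nonempty.
This happens exactly when $i(\alpha, c) > 0$ for some curve $c$ of $X$,
taken to be the core when $X$ is an annulus.  For $\alpha$ and $\beta$
cutting $X$ put $d_X(\alpha, \beta) = d_X(\pi_X(\alpha), \pi_X(\beta))$.
This is bounded above by a function of $i(\alpha, \beta)$ alone.  In
particular $\pi_X(\alpha)$ has universally bounded diameter.  Finally,
$\pi_X(\tau)$ is the union of the projections of the vertex cycles of
$\tau$, and $d_X(\tau, \sigma) = d_X(\pi_X(\tau), \pi_X(\sigma))$.

\section{Betweenness}
\label{Sec:Between}

Suppose that $a$, $b$, and $u$ are arcs or curves in a surface.  Travel
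along $u$, writing the letter $a$ or $b$ each time the corresponding arc
or curve is crossed.  This gives the {\em word} of $u$, which is cyclic
if $u$ is closed.  A {\em syllable} is a maximal block of equal letters.

\begin{definition}
For $k \geq 1$, we say that $u$ is {\em $k$--between} $a$ and $b$ if $a$
and $b$ are tight and the word of $u$ has at most $k$ syllables.
Equivalently, $a$ and $b$ are tight and $u$ can be cut into at most $k$
intervals, each missing $a$ or missing $b$.
\end{definition}

\subsection{Removing bigons}

We need two versions of the innermost bigon argument.

\begin{lemma}
\label{Lem:Tighten}
Suppose that each of $a_1, \dots, a_r$ and $u$ is an arc or a multicurve,
and that the $a_j$ are pairwise tight.  Then $u$ can be isotoped to be
tight with every $a_j$.  If $r = 2$ and $u$ is $k$--between $a_1$ and
$a_2$ then it remains so.
\end{lemma}

\begin{proof}
Among all bigons between $u$ and any of the $a_j$ choose one, $D$, that
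is minimal under inclusion.  Say its sides lie in $u$ and $a_1$.  For $j
\neq 1$, no component of $a_j \cap D$ has both ends on the $u$--side, by
minimality.  None has both ends on the $a_1$--side, by tightness.  So all
of them run from one side to the other.  Pushing $u$ across $D$ therefore
removes two crossings with $a_1$ and preserves the number of crossings
with each other $a_j$.  When $r = 2$ this deletes two letters from the
word of $u$, which cannot increase the number of syllables.  Repeat until
no bigons remain.
\end{proof}

\begin{lemma}
\label{Lem:Ties}
Suppose that $\mu, \nu \subset N(\tau)$ are multicurves transverse to the
ties.  Then $\mu$ can be made tight with $\nu$ by an isotopy along the
ties.
\end{lemma}

\begin{proof}
Let $D$ be an innermost bigon.  Call a corner of $D$ a cusp if the tie
through it does not enter $D$ there.  Let $n \leq 2$ be the number of
cusps.  Each complementary region of $N(\tau)$ lies inside $D$ or outside
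$D$.  The Poincar\'e--Hopf formula for the ties gives
\[
1 - n/2 = \sum_{T \subset D} \ind(T).
\]
All terms on the right are negative.  So $D \subset N(\tau)$ and $n = 2$.
An interval of a tie in $D$ cannot join a side to itself, since it would
cut off a foliated disk of index $1/2$.  Thus $D$ is foliated by
intervals of ties running from $\mu$ to $\nu$.  Push $\mu$ across $D$
along these, removing two crossings, and repeat.
\end{proof}

\subsection{Vertex cycles}

We now extract all that we need from train tracks.

\begin{proposition}
\label{Prop:Staircase}
Suppose that $\sigma \carr \tau$ are tracks, $\alpha \in V(\tau)$,
$\gamma \in V(\sigma)$, and $\beta$ is any curve carried by $\sigma$.
Then the three curves have representatives so that $\gamma$ is
$k$--between $\alpha$ and $\beta$, where $k = 2m(m+1)$.
\end{proposition}

\begin{proof}
Place $\beta$ and $\gamma$ in $N(\sigma)$, and $\alpha$ in $N(\tau)$, all
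transverse to the ties.  Using Lemma~\ref{Lem:Ties} move $\alpha$ along
the ties of $\tau$ until it is tight with $\beta$.  It still meets each
tie of $\tau$, and so each tie of $\sigma$, at most $m$ times.

Give each rectangle of $N(\sigma)$ coordinates in which the ties are
vertical and the strands of $\beta$ are horizontal.  Replace each strand
of $\gamma$ by a {\em step} with the same endpoints: a horizontal
segment, then a vertical one, then a horizontal one.  The steps can be
kept disjoint.  (Going from left to right, first raise the rising
strands, starting with the highest.  Then lower the falling strands,
starting with the lowest.)  So this changes $\gamma$ by an isotopy.

Now $\gamma$ consists of at most $m$ vertical segments, alternating with
horizontal stretches.  Each horizontal stretch misses $\beta$, and so
contributes at most one syllable.  Each vertical segment lies in a tie.
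It therefore meets $\alpha$ at most $m$ times and contributes at most
$2m+1$ syllables.
\end{proof}

\begin{lemma}
\label{Lem:Cuts}
If $\tau$ carries a curve $\beta$ cutting $X$ then $\pi_X(\tau)$ is
nonempty.
\end{lemma}

\begin{proof}
Choose a curve $c$ of $X$, or the core of $X$, with $i(c, \beta) > 0$.
Suppose that $\mu$ and $\nu$ are carried multicurves with $i(c,\mu) =
i(c,\nu) = 0$.  Make them tight by Lemma~\ref{Lem:Ties}.  By
Lemma~\ref{Lem:Tighten} we may then isotope $c$ off both at once.
Resolving the crossings of $\mu \cup \nu$, transversely to the ties,
gives a multicurve that misses $c$ and whose weights are the sums of
those of $\mu$ and $\nu$.  Now, some positive multiple of the weights of
$\beta$ is a sum of weights of vertex cycles.  So, by induction, one of
these vertex cycles has positive intersection number with $c$.  It cuts
$X$.
\end{proof}

\section{The reverse triangle inequality}
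\label{Sec:Reverse}

No train tracks appear in this section.  Its goal is the following.

\begin{theorem}
\label{Thm:Between}
For each $k$ there is a constant $E = E(k)$ so that the following holds.
If $\gamma$ is $k$--between $\alpha$ and $\beta$, and all three curves
cut the essential subsurface $X \subset S$, then
\[
d_X(\alpha, \gamma) + d_X(\gamma, \beta) \leq d_X(\alpha, \beta) + E.
\]
\end{theorem}

Since projections of curves have bounded diameter, it is enough to prove
such an inequality for one point in each of the three projections.

\subsection{Surgery}

In this subsection we work in a surface $X$ with $\xi(X) \geq 1$.  For
arcs or curves $a, b$ let $B(a,b) \subset \calC(X)$ be the set of curves
having a representative that is $4$--between some representatives of $a$
and $b$.

\begin{lemma}
\label{Lem:Surgery}
Suppose that $a$, $b$, and $u$ are arcs or curves, with $u$ being
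$k$--between $a$ and $b$.  Then for any curve $c$ there is a curve $w$,
and a choice of $e \in \{a, b\}$, so that
\[
i(w,u) \leq 2k, \qquad w \in B(e,c), \qquad i(w,e) \leq i(c,e).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Tighten}, applied first to $u$ and then to $c$, we may
assume that $a, b, u, c$ are pairwise tight.  If $|c \cap u| \leq 2k$
take $w$ parallel to $c$.  Otherwise cut $u$ into at most $k$ intervals,
as in the definition, and consider $2k+1$ crossings with $u$ that are
consecutive along $c$.  Three of them lie in the same interval.  So there
are compact intervals $I \subset u$ and $c' \subset c$ such that
\begin{itemize}
\item
$I$ misses some $e \in \{a,b\}$,
\item
$c'$ meets $I$ exactly at its endpoints and at one interior point, and
\item
$|c' \cap u| \leq 2k+1$.
\end{itemize}
A thin regular neighborhood $P$ of $I \cup c'$ is a disk $U$ about $I$
with two bands attached along $c'$.

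Suppose that $P$ contains a curve $w$ of $X$ running over each band at
most once.  Then $w$ consists of at most two intervals in the bands,
which we push off $c$, and at most two chords of $U$, which miss $e$.  So
$w \in B(e,c)$.  Also $|w \cap e| \leq |c \cap e| = i(c,e)$.  Finally,
$w$ meets $u$ at most $2k-2$ times in the bands, and at most once in each
chord.  So it remains to find $w$.

If $P$ is a one-holed torus take the core of a band, closed up by a
chord; this is non-separating.  Otherwise $P$ is a pair of pants, and
each component of $\bdy P$ runs over each band at most once.  Suppose,
for a contradiction, that all three components bound disks or peripheral
annuli in $X$.  As $X$ is not a sphere with three or fewer holes, one of
these disks or annuli, $A$, contains $P$.  Lift $A$ to the cover of $X$
corresponding to $\pi_1(A)$.  We obtain lifts $\hat c$ and $\hat u$
crossing at least three times.  Since $c$ is neither trivial nor
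peripheral, $\hat c$ is a line, and one of its sides is simply connected.
One of the intervals of $\hat u$ between consecutive crossings lies on
that side.  This gives a bigon, contradicting the tightness of $c$ and
$u$.
\end{proof}

\begin{corollary}
\label{Cor:Slim}
Put $L = 51$.  Suppose that $a$ and $b$ are arcs or curves and that $c$
is a curve.
\begin{enumerate}
\item
The set $B(a,b)$ lies in the $L$--neighborhood of $B(a,c) \cup B(c,b)$.
\item
If $i(a,c) \leq 2$ then $B(a,c)$ lies in the $L$--neighborhood of $c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{Lem:Surgery} to $u \in B(a,b)$, with $k = 4$.  By
\eqref{Eqn:Dist} we have $d_X(u,w) \leq 33$, proving~(1).  For~(2) take
$b = c$.  Then $i(w,e) \leq i(c,e) \leq 2$, so both $w$ and $c$ are
within distance $9$ of $\bar e$.
\end{proof}

\begin{proposition}
\label{Prop:Near}
There is a universal constant $R$ so that, for any geodesic $c_0, \dots,
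c_n$ in $\calC(X)$, the set $B(c_0, c_n)$ lies in the $R$--neighborhood
of the geodesic.
\end{proposition}

\begin{proof}
For $p \leq q$ write $B_{p,q} = B(c_p, c_q)$ and $G_{p,q} = \{c_p, \dots,
c_q\}$.  Repeated bisection, using Corollary~\ref{Cor:Slim}, shows:
\begin{equation}
\label{Eqn:Log}
\text{if $q - p \leq 2^r$ then $B_{p,q}$ lies within $L(r+1)$ of
$G_{p,q}$.}
\end{equation}
So we may choose $p \leq q$ and $w \in B_{p,q}$ to maximize the distance
$D$ from $w$ to the nearest point $c_s$ of $G_{p,q}$.  Put
\[
M = 2D + 2L + 1, \qquad p' = \max\{p, s - M\}, \qquad
q' = \min\{q, s + M\}.
\]
Apply Corollary~\ref{Cor:Slim}(1) with $c = c_{p'}$ if $p' > p$, and with
$c = c_{q'}$ if $q' < q$.  This gives a curve $w'$, within $2L$ of $w$,
lying in $B_{p,p'}$, $B_{p',q'}$, or $B_{q',q}$.  The first option arises
only if $p' = s - M$ and the last only if $q' = s + M$.

In the first or last case, the maximality of $D$ puts $w'$ within $D$ of
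some $c_t$ with $|t - s| \geq M$.  But then $M \leq d_X(c_s, c_t) \leq 2D
+ 2L$, which is absurd.  So $w' \in B_{p',q'}$.  Since $q' - p' \leq 2M$,
statement~\eqref{Eqn:Log} gives
\[
D \leq 2L + L \big( \log_2(4D + 4L + 2) + 2 \big).
\]
This bounds $D$ by a universal constant.
\end{proof}

\subsection{Non-annuli}

\begin{proof}[Proof of Theorem~\ref{Thm:Between} when $X$ is not an
annulus]
Use Lemma~\ref{Lem:Tighten} to make $\gamma$ tight with $\alpha$ and
$\beta$, keeping it $k$--between them.  Use the lemma again to make $\bdy
X$ tight with all three.  Choose components $a$, $b$, and $u$ of $\alpha
\cap X$, $\beta \cap X$, and $\gamma \cap X$.  Since the three curves cut
$X$, these are arcs or curves of $X$.  Note that $a$ and $b$ are tight,
and that $u$ is all of $\gamma$ or an interval in it.  Thus $u$ is
$(k+1)$--between $a$ and $b$.

Let $G$ be a geodesic from $\bar a$ to $\bar b$.  By
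Lemma~\ref{Lem:Surgery}, with $c = \bar a$, and by~\eqref{Eqn:Dist}, the
curve $\bar u$ is within $8k + 9$ of $B(a, \bar a) \cup B(\bar a, b)$.
By Corollary~\ref{Cor:Slim}(1), with $c = \bar b$, it is then within $8k
+ 9 + L$ of
\[
B(a, \bar a) \cup B(\bar a, \bar b) \cup B(\bar b, b).
\]
The outer two sets lie within $L$ of the ends of $G$, by
Corollary~\ref{Cor:Slim}(2).  The middle set lies within $R$ of $G$, by
Proposition~\ref{Prop:Near}.  So $\bar u$ is within $8k + 9 + 2L + R$ of
$G$, and
\[
d_X(\bar a, \bar u) + d_X(\bar u, \bar b)
   \leq d_X(\bar a, \bar b) + 2(8k + 9 + 2L + R). \qedhere
\]
\end{proof}

\subsection{Annuli}

\begin{proof}[Proof of Theorem~\ref{Thm:Between} when $X$ is an annulus]
Let $\kappa$ be the core of $X$ and let $\hat\kappa \subset S^X$ be its
closed lift.  As above we make $\alpha, \beta, \gamma, \kappa$ pairwise
tight, keeping $\gamma$ $k$--between $\alpha$ and $\beta$.  Choose lifts
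$a$, $b$, and $u$ of $\alpha$, $\beta$, and $\gamma$ that cross
$\hat\kappa$; by tightness each crosses it exactly once.  These arcs
realize their pairwise intersection numbers.  Indeed they are tight,
lifts of non-isotopic curves have no common endpoint, and tight isotopic
curves are disjoint.  So it suffices to prove
\begin{equation}
\label{Eqn:Count}
|a \cap u| + |u \cap b| \leq |a \cap b| + 2k + 5.
\end{equation}

We first show that the word of $u$ has at most $2k+5$ syllables.  Start
at $u \cap \hat\kappa$ and travel along $u$ for one full period of
$\gamma$ in each direction.  This central interval contributes at most
$2k+1$ syllables.  Each of its endpoints lies on a lift of $\kappa$ other
than $\hat\kappa$.  Such a lift cuts off a disk $H$ missing $\hat\kappa$.
By tightness none of $a$, $b$, $u$ can enter $H$ and then leave it, so
each meets $H$ in a ray or not at all.  Two tight rays in a disk cross at
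most once.  So each of the two tails of $u$ contributes at most two
letters, as required.

It follows that there are at least $|a \cap u| + |u \cap b| - (2k+5)$
places in the word where two adjacent letters are equal.  To
prove~\eqref{Eqn:Count} we assign to these places distinct points of $a
\cap b$.  Recall that the crossings of two tight arcs spanning an annulus
all have the same sign and come in the same order along both arcs; this
is seen by cutting along one of them.

An occurrence of $aa$ gives an interval $u' \subset u$, missing $b$,
between consecutive crossings with $a$.  Let $a' \subset a$ be the
interval with the same endpoints.  Then $u' \cup a'$ is a simple closed
curve which, by tightness, is a core of $S^X$.  So $b$ crosses it,
necessarily in the interior of $a'$.  Assign such a crossing to this
occurrence.  Different occurrences of $aa$ give intervals $a'$ with
disjoint interiors, and so receive different points.  In the same way, an
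occurrence of $bb$ gives a core $u'' \cup b''$, and receives a point of
$a \cap b''$.

Finally, the cores $u' \cup a'$ and $u'' \cup b''$ can meet only in $a'
\cap b''$, where all crossings have the same sign.  Their algebraic
intersection number is zero, so they are disjoint.  Thus no point is
assigned to both an $aa$ and a $bb$.
\end{proof}

\section{Splitting sequences}
\label{Sec:Sequences}

\begin{theorem}
\label{Thm:Main}
Fix a surface $S$ with $\xi(S) \geq 1$.  There is a constant $Q$,
depending only on $S$, so that the following holds.  Let
$\{\tau_i\}_{i=0}^N$ be a sliding and splitting sequence of train
tracks in $S$.  Let $X \subset S$ be an essential subsurface with
$\pi_X(\tau_N)$ nonempty.  Then $i \mapsto \pi_X(\tau_i)$ is a
$Q$--unparameterized quasi-geodesic in $\calC(X)$.
\end{theorem}

\begin{proof}
Some vertex cycle of $\tau_N$ cuts $X$, and it is carried by every
$\tau_i$.  So by Lemma~\ref{Lem:Cuts} each $\tau_i$ has a vertex cycle
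$\gamma_i$ cutting $X$.  Write $d(i,j) = d_X(\tau_i, \tau_j)$.  We claim
that there is a constant $K = K(S) \geq 1$ so that $d(i,i)$ and $d(i,
i+1)$ are at most $K$, and
\begin{equation}
\label{Eqn:Reverse}
d(i,j) + d(j,l) \leq d(i,l) + K \qquad \text{whenever $i \leq j \leq l$.}
\end{equation}
The first two bounds hold because the vertex cycles involved meet
boundedly often (Sections~\ref{Sec:Tracks} and~\ref{Sec:Projection}).
For~\eqref{Eqn:Reverse}, Proposition~\ref{Prop:Staircase} shows that
$\gamma_j$ is $2m(m+1)$--between $\gamma_i$ and $\gamma_l$, after
isotopies.  Now apply Theorem~\ref{Thm:Between} and the bound on the
diameters of the sets $\pi_X(\tau_i)$.

Put $\rho(0) = 0$.  If $\rho(s) < N$, let $\rho(s+1)$ be the first index
$r > \rho(s)$ with $d(\rho(s), r) \geq 2K$, or $N$ if there is none.
Then $d(\rho(s), r) \leq 3K$ for all $r \in [\rho(s), \rho(s+1)]$.  So
the union of the projections over this interval has diameter at most
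$6K$.  By~\eqref{Eqn:Reverse}, for $s \leq t$ we have
\[
d(\rho(s), \rho(t+1)) \geq
   d(\rho(s), \rho(t)) + d(\rho(t), \rho(t+1)) - K.
\]
Thus each step increases the distance from $\rho(s)$ by at least $K$,
except perhaps the last step, which decreases it by at most $K$.
Therefore
\[
K(t - s - 2) \leq d(\rho(s), \rho(t)) \leq 3K(t - s) + K
\]
for all $s \leq t$.  The theorem holds with $Q = 6K$.
\end{proof}

\end{document}
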